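# Local proper scoring rules of arbitrary order: uniqueness and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scoring rule is local if it uses the predictive density only through finitely many derivatives at the observation. We study the characterization of the local proper scoring rules without restricting the order or the dimension. In every dimension $d\ge2$, the logarithmic score and the Hyvärinen score are, up to equivalence, the only nontrivial smooth local proper scores that are additive over independent coordinates and do not depend on the choice of origin, orthogonal axes and unit of length. Without such requirements no effective characterization exists. It is undecidable whether a polynomial in the derivatives of the log density is a proper score. This holds on the real line at a fixed order, and at order four in a fixed dimension.

## 1. Introduction

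Once the outcome $x\in\mathbb R^d$ is known, a density forecast $q$ can be judged by a loss $\mathrm S(x,q)$. Such a scoring rule is proper if a forecaster who believes in the density $p$ minimizes her expected loss by reporting $p$ [Gneiting and Raftery (2007)]. Each proper rule also defines a method of estimation, in which the average loss is minimized over a model. The logarithmic score
$$\mathrm{LS}(x,q)=-\ln q(x)$$
leads to maximum likelihood. The Hyvärinen (2005) score
$$\mathrm{HS}(x,q)=2\Delta\ln q(x)+|\nabla\ln q(x)|^2$$
leads to score matching, which needs no normalizing constant. Waghmare and Ziegel (2025) review both uses of scoring rules.

These two scores are local, of orders zero and two. Bernardo (1979) showed that the first is essentially the only proper score of order zero. Uniqueness is lost as soon as derivatives are admitted. Ehm and Gneiting (2012) characterized the local proper scores of order two on the line as the tangents of certain concave integral functionals. Parry, Dawid and Lauritzen (2012) found, on an interval and at every order, the scores for which the truthful report is a stationary point of the expected loss, and they gave a sufficient condition for propriety. Ehm (2011) and Parry (2016) constructed large multivariate families.

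This work leaves two basic questions. What distinguishes the two classical scores within this abundance? And is there a criterion that tells, at every order, which of the candidates are proper?

We answer both. Additivity and invariance single out the logarithmic and Hyvärinen scores among the smooth local proper scores of all orders. No bound on the order is assumed; the bound two is a consequence of propriety. The second question has a negative answer. Every recursively enumerable set can be encoded in the propriety of a one-parameter family of polynomial scores on the real line.

Section 2 fixes the setting. Section 3 states the results and relates them to earlier work. Sections 4 and 5 prove uniqueness and undecidability, respectively, and can be read independently. Section 6 contains a remaining proof and examples showing that the hypotheses of the uniqueness theorem are needed. Section 7 discusses open problems.

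## 2. Local proper scoring rules

For a smooth positive function $p$ on $\mathbb R^d$ and a multi-index $\alpha$, put
$$z_\alpha=\partial^\alpha\ln p,\qquad y_\alpha=\partial^\alpha p/p .$$
Thus $z_0=\ln p$ and $y_0=1$. Both $z_\alpha$ and $y_\alpha$ are given the *weight* $|\alpha|$. The families $(z_\alpha)$ and $(y_\alpha)$, $1\le|\alpha|\le k$, are polynomial functions of each other, with integer coefficients and with weights preserved. Throughout, smooth means $C^\infty$, a test function is smooth with compact support, and $\varphi$ is the standard normal density.

**Definition 2.1.** Let $\mathcal T_d$ be the class of smooth positive functions on $\mathbb R^d$ for which each $y_\alpha$ grows at most polynomially. Let $\mathcal C_d$ consist of the members of $\mathcal T_d$ that decay faster than every power of $|x|$. Let $\mathcal P_d$ consist of the probability densities in $\mathcal C_d$.

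The class $\mathcal P_d$ is the analogue, for all orders and dimensions, of the class of Ehm and Gneiting (2012). At each point, the vector $y$ of a sum $p+q$ is a convex combination of those of $p$ and $q$. Hence $\mathcal T_d$ and $\mathcal C_d$ are convex cones, and polynomial bounds hold uniformly along mixtures. This justifies the passages to the limit below and makes all boundary terms vanish.

The class $\mathcal P_d$ is also *rich*: finitely many $z_\alpha$ can be prescribed arbitrarily at two distinct points. To do so, use exponentials of polynomials on two very small balls, and join them by a partition of unity to a suitable multiple of $\varphi$.

**Definition 2.2.** A *local score of order $k$* is a rule of the form
$$\mathrm S(x,q)=s[q](x)=s\bigl(x,(\partial^\alpha\ln q(x))_{|\alpha|\le k}\bigr),$$
where $s$ is smooth and of at most polynomial growth. It is *proper* if
$$\int p\,s[p]\le\int p\,s[q]\qquad(p,q\in\mathcal P_d),$$
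and *strictly proper* if, moreover, equality implies $p=q$. It is *polynomial* if $s$ is a polynomial in the $z_\alpha$ with no explicit dependence on $x$. It is *homogeneous of weight $\omega$* if, in addition, $z_0$ does not occur and every monomial has total weight $\omega$.

We need the tangent construction of Ehm and Gneiting (2012), in the coordinates of Parry, Dawid and Lauritzen (2012). A *kernel* is a polynomial $K$ in the $y_\alpha$, $1\le|\alpha|\le m$. With $K_\alpha=\partial K/\partial y_\alpha$, put
$$\Phi_K(p)=\int pK,\qquad s_K=K-\sum_\alpha y_\alpha K_\alpha+\sum_\alpha(-\partial)^\alpha K_\alpha, \tag{1}$$
where $\partial$ denotes total differentiation in $x$. Then $s_K$ is a polynomial score of order $2m$ that does not involve $z_0$.

Call a smooth function $\eta$ *admissible* at $p$ if each $\partial^\alpha\eta/p$ grows at most polynomially. For such $\eta$, define
$$\delta y_\alpha=\frac{\partial^\alpha\eta-y_\alpha\eta}{p},\qquad Q_p(\eta)=-\int p\,K''(y)(\delta y,\delta y).$$
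The first-order components of $\delta y$ form the gradient of $h=\eta/p$.

**Lemma 2.3 (Tangent construction).** *The derivative of $\Phi_K$ at $p\in\mathcal C_d$ in the direction of a test function $\eta$ is $\int\eta\,s_K[p]$. Moreover:*

*(a) If $Q_p(\eta)>0$ whenever $p\in\mathcal P_d$, $\eta$ is admissible and $\eta/p$ is not constant, then $s_K$ is strictly proper.*

*(b) If $Q_p(\eta)<0$ for some $p\in\mathcal C_d$ and some test function $\eta$, then $s_K$ is not proper.*

*Proof.* The first two derivatives of $pK$ in the direction $\eta$ are
$$\eta K+\sum_\alpha K_\alpha(\partial^\alpha\eta-y_\alpha\eta)\qquad\text{and}\qquad pK''(\delta y,\delta y).$$
Partial integration gives the first claim, and also $\int p\,s_K[p]=\Phi_K(p)$. For $p,q\in\mathcal C_d$ let $q_t=q+t(p-q)$ and $F(t)=\Phi_K(q_t)$. Then
$$\int p\,s_K[q]-\int p\,s_K[p]=F(0)+F'(0)-F(1).$$
For $0<t<1$ the function $p-q$ is admissible at $q_t$, and $F''(t)=-Q_{q_t}(p-q)$. This proves (a). For (b), apply the identity to the pair $p+\varepsilon\eta$, $p$ with small $\varepsilon$, and normalize both functions. Normalization does not change their scores. ∎

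## 3. Characterization and its limits

### 3.1. Main results

Two scores are *equivalent* if $\mathrm S'(x,q)=c\,\mathrm S(x,q)+g(x)$ with $c>0$. Equivalent scores rank all forecasts in the same way. A score is *trivial* if it does not depend on $q$.

**Definition 3.1.** A score on $\mathbb R^d$ is *additive* if there are functions $\mathrm S_1,\dots,\mathrm S_d$ such that
$$\mathrm S(x,q_1\otimes\dots\otimes q_d)=\sum_{i=1}^d\mathrm S_i(x_i,q_i)\qquad(q_1,\dots,q_d\in\mathcal P_1).$$
It is *invariant* if $(x,q)\mapsto\mathrm S(Tx,q_T)$ is equivalent to $\mathrm S$ for every similarity $Tx=\lambda Ox+b$. Here $\lambda>0$, the matrix $O$ is orthogonal, and $q_T$ is the density of $TX$ when $X$ has density $q$.

**Theorem 3.2 (Uniqueness).** *Let $d\ge2$. A nontrivial local proper score on $\mathbb R^d$, of any order, is additive and invariant if and only if it is equivalent to the logarithmic score or to the Hyvärinen score.*

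Invariance forces the score to be polynomial, up to equivalence. The main work lies in the next result, which needs neither axiom and includes the case $d=1$. It shows that the score of a single normal forecast controls the order of the whole rule.

**Theorem 3.3.** *For a polynomial proper score on $\mathbb R^d$, of any order, the following are equivalent.*

*(i) There are $a\ge0$ and a positive semidefinite matrix $B$ such that, up to an additive constant,*
$$\mathrm S(x,q)=-a\ln q+2\operatorname{tr}(B\,\nabla^2\ln q)+(\nabla\ln q)^{\mathsf T}B\,\nabla\ln q. \tag{2}$$

*(ii) In the model $N(\mu,I)$, the sample mean minimizes the total score for every sample.*

*(iii) $\mathrm S(x,\varphi)=o(|x|^4)$ as $|x|\to\infty$.*

The polynomial proper scores as a whole behave very differently.

**Theorem 3.4 (Undecidability).** *Let $A\subset\mathbb N$ be recursively enumerable. Consider either of the following settings:*

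*(a) $d=1$, with a suitable order $k$ depending only on $A$;*

*(b) $k=4$, with a suitable dimension $d$ depending only on $A$.*

*There is a polynomial $s(n;z)$ with integer coefficients, in a parameter $n$ and the variables $z_\alpha$, $1\le|\alpha|\le k$, with the following property. For $n\in\mathbb N$, the score $s(n;\cdot)$ is strictly proper if $n\notin A$, and is not proper if $n\in A$.*

**Corollary 3.5.** *There are integers $k_0,d_0,r_0$ with the following property. Consider the polynomial scores of degree at most $r_0$, either of order $k_0$ in any fixed dimension, or of order four in dimension $d_0$.*

*(a) No algorithm decides whether such a score with integer coefficients is proper.*

*(b) No algorithm lists exactly the proper ones with integer coefficients. Hence every sound, effectively axiomatized theory fails to prove the propriety of one of them.*

*(c) The finite-dimensional convex cone of the proper ones with real coefficients is not semialgebraic.*

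### 3.2. Remarks

**Remark 3.6 (Earlier uniqueness results).** Additivity is a weak form of the extensivity introduced by Parry (2016), who constructed extensive local scores. Kanamori and Fujisawa (2014) used affine invariance to characterize a family of nonlocal composite scores.

The closest antecedents of Theorem 3.2 concern information measures in physics. Ván (2006) obtained Shannon entropy and Fisher information from additivity and isotropy for integrands with first derivatives only. Parwani (2005) obtained Fisher information under an axiom that allows at most two derivatives in each term. Some such restriction is needed in their settings, since $\int p\operatorname{tr}\{(\nabla^2\ln p)^{2j}\}$ is positive, additive and isotropic for every $j$. Here propriety takes the place of that restriction. Condition (ii) of Theorem 3.3 is modeled on Gauss's postulate of the arithmetic mean.

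**Remark 3.7 (Concavity criteria).** Ehm and Gneiting (2012, Remark 3.10) ask what concavity of a functional implies about its kernel. The scores in Theorem 3.4 are tangents $s_K$, so they all satisfy the stationarity equation of Parry, Dawid and Lauritzen (2012). What cannot be decided is precisely the concavity of $\Phi_K$. By Corollary 3.5(b), no system of mechanically checkable certificates captures it at all orders. This includes certificates built from partial integrations and sums of squares. Tail behavior is not the cause, because impropriety is detected by compactly supported perturbations.

**Remark 3.8 (Borrowed tools).** Lemma 4.1 below is a multivariate form of a result of Parry, Dawid and Lauritzen (2012). Encoding Diophantine equations by algebraic differential equations is classical [Adler (1969), Denef and Lipshitz (1989)]; we need a version that tolerates errors. Adding a convex polynomial to absorb unwanted terms in a Hessian is an idea of Ahmadi et al. (2013), who proved that convexity of quartic polynomials is NP-hard to decide. The expression $b'^2-bb''$ in Section 5.4 is the energy operator of Teager and Kaiser [Kaiser (1990)].

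## 4. Proof of Theorems 3.2 and 3.3

### 4.1. Variational calculus

Put
$$\mathcal Ls=\frac1p\sum_\alpha(-\partial)^\alpha\Bigl(p\,\frac{\partial s}{\partial z_\alpha}\Bigr).$$
This is a function of $x$ and finitely many $z_\alpha$.

**Lemma 4.1.** *Every local proper score has the form $s=-az_0+\bar s$, where $a$ is a constant, $\bar s$ does not depend on $z_0$, and $\mathcal L\bar s=0$.*

*Proof.* Let $p\in\mathcal P_d$, and let $h$ be a test function with $\int ph=0$. The expected score of $p(1+th)$ under $p$ is minimal at $t=0$, so $\int ph\,\mathcal Ls=0$. Thus $\mathcal Ls$ is constant in $x$ for each $p$. By richness it is identically equal to one constant, $-a$. As $\mathcal Lz_0=1$, the function $\bar s=s+az_0$ satisfies $\mathcal L\bar s=0$.

Write $\bar s'(h)$ and $\bar s''(h,g)$ for the variations of $\bar s[p]$ with respect to $\ln p$. We now have $\int p\,\bar s'(h)=0$ for every smooth positive $p$ and every test function $h$. Replace $p$ by $pe^{tg}$, with $g$ a test function, and differentiate at $t=0$:
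$$\int pg\,\bar s'(h)=-\int p\,\bar s''(h,g).$$
The right side is symmetric in $g$ and $h$. Taking $g=1$ near the support of $h$ gives
$$0=\int p\,\bar s'(h)=\int ph\,\bar s'(g)=\int ph\,\frac{\partial\bar s}{\partial z_0}.$$
Since $h$ and $p$ are arbitrary, $\partial\bar s/\partial z_0=0$. ∎

### 4.2. Exponential forecasts

Let $s$ be homogeneous and proper. Then, for $p\in\mathcal C_d$ and $q\in\mathcal T_d$,
$$\int p\,s[p]\le\int p\,s[q], \tag{3}$$
$$\int p\,s[p+q]\le\int p\,s[q]. \tag{4}$$
Indeed, for $q\in\mathcal C_d$, inequality (3) is propriety, because $s$ ignores constant factors. Inequality (4) then follows on adding
$$\int(p+q)\,s[p+q]\le\int(p+q)\,s[q]\qquad\text{and}\qquad\int q\,s[q]\le\int q\,s[p+q].$$
For general $q$, use $q\exp(-\varepsilon|x|^M)\in\mathcal C_d$ with a large even $M$, and let $\varepsilon\to0$ by dominated convergence.

In particular, we may test $s$ against exponential functions. The quantity
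$$\sigma(\theta)=s[e^{\theta\cdot x}]$$
does not depend on $x$. It consists of those monomials of $s$ that involve first derivatives only. The following proposition is the key step.

**Proposition 4.2.** *Let $s\ne0$ be proper and homogeneous of weight $\omega\ge2$. Then $\sigma$ is nonnegative and not identically zero. In particular, $\omega$ is even.*

By (3), the form $\sigma$ is bounded below. Being homogeneous of degree $\omega$, it is nonnegative. In the next two subsections we assume $\sigma=0$ and deduce $s=0$.

### 4.3. Proof of Proposition 4.2 on the line

Put $H(p)=\int p\,s[p]$. By (3), $H$ is an infimum of linear functionals on $\mathcal C_1$, so it is concave.

*Step 1: $s[1+te^{\theta x}]=0$ for all $t>0$ and $\theta\in\mathbb R$.*

Choose $p\in\mathcal C_1$ equal to 1 on $[-1,1]$, and put $p_L=p(\cdot/L)$. Then $H(p_L)=L^{1-\omega}H(p)\to0$ as $L\to\infty$. Let $q=te^{\theta x}$, let $\eta$ be a test function, and let $|\varepsilon|$ be small. For large $L$, inequalities (3) and (4), together with $s[1]=s[q]=0$, give
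$$H(p_L)+\int(1+\varepsilon\eta)\,s[1+\varepsilon\eta]=H(p_L+\varepsilon\eta)\le\int(p_L+\varepsilon\eta)\,s[p_L+q]\le\varepsilon\int\eta\,s[1+q].$$
Let $L\to\infty$. The integral on the left is $O(\varepsilon^2)$, since the linear part of $s$ is a multiple of $z_\omega$ and $\int\eta^{(\omega)}=0$. As $\varepsilon$ can have either sign, $\int\eta\,s[1+q]=0$.

*Step 2: a kernel of least order.*

Among the kernels $K(y_1,\dots,y_m)$ that are homogeneous of weight $\omega$ and satisfy $\Phi_K=H$, choose one with $m\ge1$ minimal. Such kernels exist, since $s$ is one. By (3),
$$H(p+\varepsilon\eta)\le H(p)+\varepsilon\int\eta\,s[p]$$
for test functions $\eta$ and small $\varepsilon$ of either sign. Lemma 2.3 therefore gives $s=s_K$.

Apply Step 1 to $p=1+\theta^{-m}\tau$, where $\tau=te^{\theta x}$. Here
$$y_j=\frac{\theta^{j-m}\tau}{1+\theta^{-m}\tau},\qquad \frac d{dx}=\theta\,\tau\frac{d}{d\tau}.$$
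Insert this in (1), divide by $\theta^m$, and let $\theta\to\infty$ with $\tau>0$ fixed. The result is
$$\Bigl(-\tau\frac d{d\tau}\Bigr)^m K_m(0,\dots,0,\tau)=0 .$$
The only polynomials annihilated by this operator are the constants. Thus $K(0,\dots,0,\tau)$ is affine in $\tau$.

*Step 3: $K$ is affine in $y_m$ everywhere.*

For $p\in\mathcal C_1$ and a test function $\eta$, let
$$G(p,\eta)=\lim_{\varepsilon\to0}H\bigl(p+\varepsilon^m\eta\cos(x/\varepsilon)\bigr)=\frac1{2\pi}\int_0^{2\pi}\!\!\int pK\Bigl(y_1,\dots,y_{m-1},y_m+\frac\eta p\cos u\Bigr)\,dx\,du .$$
The first expression shows that $G$ is jointly concave. The second shows that it is even in $\eta$. Also $G(p,0)=H(p)$.

Choose $p_0\in\mathcal C_1$ equal to 1 near the support of $\eta$. By Step 2, $G(p_0,\eta/t)=H(p_0)$ for every $t>0$. Concavity gives, for $0<t<1$,
$$G\bigl((1-t)p+tp_0,\eta\bigr)\ge(1-t)H(p)+tH(p_0).$$
Letting $t\to0$ yields $G(p,\eta)\ge G(p,0)$. An even concave function is maximal at zero, so $G(p,\cdot)$ is constant. Its second derivative at zero gives $\int K_{mm}\,\eta^2/p=0$ for all $p$ and $\eta$. Hence $K_{mm}=0$.

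*Step 4: reduction of the order.*

Suppose $m\ge2$. By Step 3 there is a polynomial $W(y_1,\dots,y_{m-1})$, homogeneous of weight $\omega-1$, with $\partial W/\partial y_{m-1}=K_m$. Since $y_j'=y_{j+1}-y_1y_j$, the kernel $K-(pW)'/p$ does not involve $y_m$. It defines the same functional, contrary to minimality.

So $m=1$. A kernel that is affine in $y_1$ and has weight $\omega\ge2$ vanishes. Thus $s=0$. ∎

### 4.4. Proof of Proposition 4.2 in higher dimensions

For a unit vector $\xi$, define a homogeneous score $s^\xi$ on the line by evaluating $s$ on the *ridge functions* $p(\xi\cdot x)$. Apply (3) to $p(\xi\cdot x)\varphi(x_\perp/L)$ and $q(\xi\cdot x)$, where $x_\perp$ is the component of $x$ orthogonal to $\xi$. Dividing by $L^{d-1}$ and letting $L\to\infty$ shows that $s^\xi$ is proper. It vanishes on exponentials, so $s^\xi=0$ by Section 4.3. Thus $s$ vanishes on every smooth positive ridge function.

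Next let $p,q$ be smooth, positive and $2\pi$-periodic in each coordinate, and let $\langle\cdot\rangle$ denote the mean over a period. Apply (3) to $p\,\varphi(\cdot/L)$ and $q$, divide by $L^d$, and let $L\to\infty$. We obtain
$$\langle p\,s[p]\rangle\le\langle p\,s[q]\rangle .$$
The choice $q=1$ gives $\langle p\,s[p]\rangle\le0$.

Suppose $p=\sum_j r_j$ is a finite sum of positive periodic ridge functions. Then
$$\langle p\,s[q]\rangle\ge\sum_j\langle r_j\,s[r_j]\rangle=0$$
for every $q$ as above. Taking $q=p+\varepsilon\eta$, with $\eta$ smooth and periodic, we get
$$0\ge\langle q\,s[q]\rangle\ge\varepsilon\,\langle\eta\,s[p+\varepsilon\eta]\rangle .$$
Divide by $|\varepsilon|$ and let $\varepsilon\to0$ from both sides. It follows that $s[p]=0$.

If $\eta$ is a trigonometric polynomial with $\eta(0)=0$, then $1+\varepsilon\eta$ is such a sum for small $|\varepsilon|$. At the origin it has $y_\alpha=\varepsilon\,\partial^\alpha\eta(0)$ for $|\alpha|\ge1$, and finitely many derivatives of $\eta$ can be prescribed arbitrarily. So the polynomial $s$, written in the variables $y$, vanishes on a segment of every line through zero. Hence $s=0$. ∎

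### 4.5. Completion of the proof of Theorem 3.3

Put $\rho(x)=\mathrm S(x,\varphi)$. The score of $N(\mu,I)$ is then $\rho(x-\mu)$.

Under (i), $\rho(x)=x^{\mathsf T}(\tfrac a2I+B)x+\text{const}$, which gives (ii). Under (ii), samples of size three give
$$\nabla\rho(u)+\nabla\rho(v)+\nabla\rho(-u-v)=0\qquad(u,v\in\mathbb R^d).$$
So $\nabla\rho$ is additive, hence linear, and (iii) follows.

Assume (iii). Write $s=-az_0+\bar s$ as in Lemma 4.1, and let $\omega$ be the largest weight of a monomial of $\bar s$. Replacing $p$ by $\lambda^dp(\lambda\,\cdot)$ multiplies $z_\alpha$ by $\lambda^{|\alpha|}$ for $|\alpha|\ge1$, and adds $d\ln\lambda$ to $z_0$.

Suppose $\omega\ge3$. Rescale both densities in the propriety inequality, divide by $\lambda^\omega$, and let $\lambda\to\infty$. This shows that the part of $\bar s$ of weight $\omega$ is proper. By Proposition 4.2 its form $\sigma$ is nonzero, and $\omega\ge4$. For $\varphi$, the gradient of the log density is $-x$ and all higher derivatives are constant. Thus $\rho(x)=\sigma(-x)+O(|x|^{\omega-1})$, contrary to (iii).

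Hence, with symmetric matrices $B$ and $C$,
$$\bar s=\text{const}+b\cdot\nabla\ln p+(\nabla\ln p)^{\mathsf T}B\,\nabla\ln p+\operatorname{tr}(C\,\nabla^2\ln p).$$
The equation $\mathcal L\bar s=0$ reads $-b\cdot\nabla p+\operatorname{tr}\{(C-2B)\nabla^2p\}=0$. So $b=0$ and $C=2B$, which is the form (2). Its divergence is
$$a\int p\ln\frac pq+\int p\,\Bigl(\nabla\ln\frac pq\Bigr)^{\mathsf T}B\,\nabla\ln\frac pq .$$
For $p=N(0,\lambda^{-2}I)$ and $q=N(\mu/\lambda,\lambda^{-2}I)$ this equals $a|\mu|^2/2+\lambda^2\mu^{\mathsf T}B\mu$. Letting $\lambda\to0$ and $\lambda\to\infty$ shows that $a\ge0$ and that $B$ is positive semidefinite. ∎

### 4.6. Completion of the proof of Theorem 3.2

Additivity is understood up to equivalence. Both LS and HS are additive and invariant, so only the converse needs proof.

Subtract the function $s(x,0)$, so that $s(x,0)=0$. By richness, invariance is an identity in $(x,z)$. The factor $c(T)>0$ in that identity is unique because the score is nontrivial. Therefore $c(T_1T_2)=c(T_1)c(T_2)$.

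Reflections in affine hyperplanes have order two and generate the isometries. So $c(T)=1$ for every isometry. Evaluating at $z=0$ shows that the accompanying function $g$ vanishes. Thus $s$ is free of $x$ and is unchanged by orthogonal transformations.

Write $s=-az_0+\bar s$ as in Lemma 4.1, and let $\lambda\cdot z=(\lambda^{|\alpha|}z_\alpha)_{|\alpha|\ge1}$. Apply invariance to $Tx=x/\lambda$, and again determine $g$ by setting $z=0$. This gives
$$-az_0+\bar s(\lambda\cdot z)=c(\lambda)\{-az_0+\bar s(z)\}.$$

If $a\ne0$, then $c(\lambda)=1$, and letting $\lambda\to0$ gives $\bar s=0$. Propriety forces $a>0$, so the score is equivalent to LS.

If $a=0$, then $c$ is continuous and multiplicative, so $c(\lambda)=\lambda^\omega$. The function $\lambda\mapsto\bar s(\lambda\cdot z)$ is smooth at zero and vanishes there. Hence $\omega$ is a positive integer, and
$$\bar s(z)=\frac1{\omega!}\,\frac{d^\omega}{d\lambda^\omega}\,\bar s(\lambda\cdot z)\Big|_{\lambda=0}$$
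is a polynomial.

Now $\rho(x)=\mathrm S(x,\varphi)$ is an orthogonally invariant polynomial, so $\rho(x)=R(|x|^2)$ for a polynomial $R$. By additivity, $\rho(-\mu)=\mathrm S(0,\varphi(\cdot-\mu))$ is a sum of functions of the single coordinates $\mu_i$. Therefore
$$0=\partial_1\partial_2\rho=4x_1x_2R''(|x|^2),$$
and $\rho$ has degree at most two. Theorem 3.3 gives (2) with $a=0$. Orthogonal invariance makes $B$ a multiple of the identity, and nontriviality makes the multiple positive. So the score is equivalent to HS. ∎

## 5. Proof of Theorem 3.4

We use the theorem of Davis, Putnam, Robinson and Matiyasevich [Matiyasevich (1970), Davis (1973)]: *for every recursively enumerable $A\subset\mathbb N$ there is a polynomial $P(n,t_1,\dots,t_\nu)$ with integer coefficients such that $n\in A$ if and only if $P(n,t)=0$ for some $t\in\mathbb Z^\nu$.* Fix such a $P$, of degree at most $D\ge1$.

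We first turn the statement $n\notin A$ into an integral inequality. We then realize that inequality as the second variation of a functional $\Phi_K$. All polynomials constructed in this section have rational coefficients. At the end, the score is multiplied by a common denominator.

### 5.1. An integral inequality

**Lemma 5.1.** *Let $r=4\nu+3$. There is a polynomial $V(n;g,g')\ge0$, with $g,g'\in\mathbb R^r$, that has the following properties.*

*(a) If $n\in A$, then $V$ vanishes identically along some smooth curve $g:\mathbb R\to\mathbb R^r$.*

*(b) If $n\notin A$, then for every smooth curve $g$ and every locally Lipschitz $\chi:\mathbb R\to\mathbb R$,*
$$\int\chi^2\le98\int(\chi'^2+V\chi^2). \tag{5}$$

*Proof.* Name the components of $g$ as $t_j,u_j$ for $1\le j\le\nu$, then $a_j,b_j$ for $0\le j\le\nu$, and finally $g_*$. Put $t_0=1$. Consider the expressions
$$t_j',\qquad a_j'+t_jb_j,\qquad b_j'-t_ja_j,\qquad(|g|^2)',$$
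the expressions
$$a_j^2+b_j^2-1,\qquad b_j-u_jb_0\quad(j\ge1),\qquad P(n,t), \tag{6}$$
and the first derivatives of those in (6). Let $\Sigma$ be the sum of the squares of all of them. For a large integer $C\ge28$, put
$$V=C(1+n^2)^D(1+|g|^2)^{D+2}\,\Sigma .$$

For (a), take an integer solution $t$. Set $a_j+ib_j=e^{it_jx}$ and $u_j=\sin(t_jx)/\sin x$. These functions are smooth and bounded. Choose $g_*>0$ so that $|g|$ is constant.

For (b), we first show that $\int_IV\ge1$ for every interval $I$ of length 7. Suppose not, and translate so that $I=[0,7]$. Put
$$R^2=1+|g(0)|^2,\qquad\varepsilon=C^{-1/2}(1+n^2)^{-D/2}R^{-D-2}.$$
In this proof the constants in $O(\cdot)$ depend only on $P$. Note that $R^2\varepsilon\le C^{-1/2}$.

By the Cauchy–Schwarz inequality, $\int_I|(|g|^2)'|\le1/2$. So $R^2/2\le1+|g|^2\le2R^2$ on $I$. Each listed expression therefore has $L^1(I)$-norm $O(\varepsilon)$, and those in (6) are uniformly $O(\varepsilon)$.

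Let $\tau=t(0)$ and $\zeta_j=a_j+ib_j$. Then $t=\tau+O(\varepsilon)$, and $\zeta_j'-i\tau_j\zeta_j$ has $L^1$-norm $O(R\varepsilon)$. Consequently,
$$\zeta_j(x')=e^{i\tau_j(x'-x)}\zeta_j(x)+O(R\varepsilon)\qquad(x,x'\in I). \tag{7}$$

Choose $x_0\in[0,\pi]$ with $e^{ix_0}\zeta_0(0)$ real. By (7), $b_0=O(R\varepsilon)$ at $x_0$ and at $x_0+\pi$. By (6), $b_j=O(R^2\varepsilon)$ at both points, and $|a_j(x_0)|\ge1/2$ if $C$ is large. The imaginary part of (7) now gives $\sin(\pi\tau_j)=O(R^2\varepsilon)$. Hence $\tau$ lies within $O(R^2\varepsilon)$ of some $t^*\in\mathbb Z^\nu$, and
$$|P(n,t^*)|\le|P(n,\tau)|+O\bigl((1+n^2)^{D/2}R^{D+2}\varepsilon\bigr)=O(C^{-1/2}).$$
For $C$ large, depending only on $P$, this integer is zero. That contradicts $n\notin A$.

It follows that $\min_I\chi^2\le\int_IV\chi^2$. Also $\max_I\chi^2\le2\min_I\chi^2+14\int_I\chi'^2$. Multiply by 7 and sum over a partition of the line to obtain (5). ∎

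For use in the case $n\in A$, fix a test function $\chi_0$ on $\mathbb R$ with
$$800\int\chi_0'^2<\int\chi_0^2. \tag{8}$$
Any nonzero test function has this property after sufficient dilation.

### 5.2. From quadratic forms to kernels

A prescribed quadratic form in $\delta y$ need not be a Hessian. The next lemma finds a Hessian above it, with an excess that we shall be able to make negligible. The variables are split into two groups, $w$ and $v$.

**Lemma 5.2.** *Let $\mu(w)\ge1$ be a polynomial whose Hessian is at least $2I$, and whose first and second derivatives are $O(\mu)$. Let*
$$\mathcal A=B_w\bigl(\delta v+T(w,v)\,\delta w\bigr), \tag{9}$$
*where $B_w$ is a quadratic form with coefficients polynomial in $(n,w)$, and $T$ is a matrix. Suppose there are an integer $c\ge0$ and a polynomial $\beta(n)\ge1$ such that*

- *the coefficients of $B_w$, and their $w$-derivatives up to order two, are bounded by $\beta\mu^c$;*
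- *$|T|\le\beta\mu^c|v|$.*

*Put $\kappa=6c+1$ and $U=1+|w|^2+|v|^4$. Then there is a polynomial $f(n;w,v)$ whose Hessian in $(w,v)$ satisfies*
$$|\delta w|^2\le f''(\delta y,\delta y)-2\mathcal A\le C_n\bigl\{U|v|^2|\delta v|^2+(U+\mu^\kappa)|\delta w|^2\bigr\}, \tag{10}$$
*where $\delta y=(\delta w,\delta v)$ and $C_n$ does not depend on $w,v,\delta y$.*

*Proof.* Take $f=B_w(v)+U^2+M\beta^6\mu^\kappa$ with a large integer $M$. Let $\gamma=C(\beta\mu^c)^3$ with a suitable constant $C$. On expanding both expressions, the Hessian of $B_w(v)$ is seen to differ from $2\mathcal A$ by at most
$$\gamma\bigl(|v||\delta v||\delta w|+|v|^2|\delta w|^2\bigr)\le|v|^2|\delta v|^2+(|v|^4+\gamma^2)|\delta w|^2 .$$
The Hessian of $U^2$ is at least $4U(|\delta w|^2+|v|^2|\delta v|^2)$, and at most a constant multiple of this. The Hessian of $\mu^\kappa$ is at least $2\mu^{6c}|\delta w|^2$, and at most a constant multiple of $\mu^\kappa|\delta w|^2$. Both inequalities follow once $2M\ge C^2+1$. ∎

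In both parts of the theorem we take $K=-f$ and $s=s_K$. Then $Q_p(\eta)=\int pf''(\delta y,\delta y)$.

### 5.3. Scores of order four

We prove part (b) with $d=r+2$. In this subsection $y_i=\partial_ip/p$ and $y_{ij}=\partial_i\partial_jp/p$. Put
$$v=(y_1,y_{12}),\qquad w=\bigl(y_2,(y_i,y_{2i})_{i\ge3}\bigr).$$
Regard $g=(y_3,\dots,y_d)$ as a curve in the variable $x_2$. Its derivative has components $y_{2i}-y_2y_i$, so $V=V(n;g,\partial_2g)$ is a polynomial in $(n,w)$. Define
$$\psi=\sqrt p\,\delta y_1,\qquad p\mathcal A=100\{(\partial_2\psi)^2+V\psi^2\}-\psi^2 .$$
Since
$$\partial_2\psi=\sqrt p\,\bigl(\delta y_{12}-y_1\delta y_2-\tfrac12y_2\delta y_1\bigr),$$
the form $\mathcal A$ is of the type (9), with $T\delta w=(0,-y_1\delta y_2)$. Apply Lemma 5.2 with $\mu=1+|w|^2$.

*The case $n\notin A$.* Applying (5) on every line parallel to the $x_2$-axis gives $\int p\mathcal A\ge\frac1{49}\int\psi^2$. Let $h=\eta/p$. By (10),
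$$Q_p(\eta)\ge\frac2{49}\int p\,(\partial_1h)^2+\sum_{i\ge2}\int p\,(\partial_ih)^2 .$$
Lemma 2.3(a) shows that $s$ is strictly proper.

*The case $n\in A$.* Let $(g_3,\dots,g_d)$ be the curve of Lemma 5.1(a). Let $\chi_1\ne0$ be a test function of the variables other than $x_2$. Choose $p\in\mathcal C_d$ equal to $\exp\{\sum_{i\ge3}x_ig_i(x_2)\}$ near the support of $\chi_0(x_2)\chi_1$. There $v=0$ and $V=0$. Put $\eta=ph$, where
$$h=\lambda^{-1}p^{-1/2}\chi_0(x_2)\,\chi_1\sin(\lambda x_1).$$
The vector $\delta w$ involves no derivative of $h$ in $x_1$, so it is $O(1/\lambda)$. Moreover,
$$\psi=\chi_0\chi_1\cos(\lambda x_1)+O(1/\lambda),\qquad\partial_2\psi=\chi_0'\chi_1\cos(\lambda x_1)+O(1/\lambda).$$
By (10) and (8),
$$\lim_{\lambda\to\infty}Q_p(\eta)=\int\chi_1^2\cdot\int(100\chi_0'^2-\chi_0^2)<0 .$$
By Lemma 2.3(b), $s$ is not proper. ∎

### 5.4. Several functions carried by one density

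On the line there are no spare coordinates in which to store the curve $g$. We store its components as the amplitudes of oscillations with different frequencies. The slope $z_1$ of the log density records the basic frequency.

**Lemma 5.3.** *There are polynomials $G=(G_1,\dots,G_r)$ in finitely many of $z_1,z_2,\dots$ with the following property. For every compact interval $I$ and smooth $g:\mathbb R\to\mathbb R^r$, there are $p_X\in\mathcal C_1$ such that, uniformly on $I$ as $X\to\infty$,*
$$z_1=X+o(1),\qquad z_2=o(1),\qquad z_j=O(X^j)\ \text{ for each }j\ge1,$$
*and $G[p_X]\to g$ in $C^1(I)$.*

*Proof.* Let $J=r+1$. For $1\le j\le J$, define integers $c_{jk}$ by
$$L_j(X,\xi)=\xi^2\prod_{1\le l\le J,\ l\ne j}(\xi^2+l^2X^2)^2=\sum_{k=2}^{4J-2}c_{jk}X^{4J-2-k}\xi^k .$$
The integer $\gamma_j=L_j(1,ij)$ is nonzero. Put
$$W_{jm}=\sum_kc_{jk}\,z_1^{4J-2-k}z_{k+m}\quad(m=0,1,2),\qquad\Gamma_j=\frac{W_{j1}^2-W_{j0}W_{j2}}{j^2\gamma_j^2},$$
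and let $G_j=\Gamma_j-\Gamma_J$ for $j\le r$.

Let $\rho_J$ be a large constant, and put $\rho_j=(\rho_J^2+g_j)^{1/2}$ near $I$. Choose $p_X\in\mathcal C_1$ so that, near $I$,
$$\ln p_X=Xx+u,\qquad u=X^{1-4J}\sum_{l=1}^J\rho_l(x)\cos(lXx).$$
Since $u^{(k)}=O(X^{k+1-4J})$ and $J\ge2$, the bounds on the $z_j$ hold. It remains to show that $\Gamma_j\to\rho_j^2$ in $C^1(I)$.

We have
$$L_j(X,\partial)(\rho_le^{ilXx})=e^{ilXx}L_j(X,\partial+ilX)\rho_l .$$
For $l=j$, the leading term of the amplitude is $X^{4J-2}\gamma_j\rho_j$. For $l\ne j$, the operator contains the factor $(\partial^2+2ilX\partial)^2$, so its degree in $X$ is lower by two. Replacing $z_1$ by $X$ in $W_{jm}$ turns it into $\partial^mL_j(X,\partial)u$. The error of this replacement is $O(X^{m-8})$, with derivative $O(X^{m-7})$. Hence
$$W_{jm}=X^{-1}b_j^{(m)}+O(X^{m-3}),\qquad W_{jm}'=X^{-1}b_j^{(m+1)}+O(X^{m-2}),$$
where $b_j=\operatorname{Re}(Z_je^{ijXx})$, and $Z_j-\gamma_j\rho_j$ is $O(1/X)$ together with each of its derivatives. The error terms contribute $O(1/X)$ to $\Gamma_j$ in $C^1(I)$.

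For $b=\operatorname{Re}(Ze^{i\theta x})$, direct calculation gives
$$b'^2-bb''=\theta^2|Z|^2+2\theta\operatorname{Im}(\bar ZZ')+\tfrac12\operatorname{Re}\bigl\{|Z'|^2-\bar ZZ''+(Z'^2-ZZ'')e^{2i\theta x}\bigr\}.$$
Take $\theta=jX$ and divide by $X^2$. All terms but the first are then $O(1/X)$ in $C^1(I)$, and the first tends to $j^2\gamma_j^2\rho_j^2$ in $C^1(I)$. ∎

### 5.5. Scores on the real line

We now prove part (a). With $G$ from Lemma 5.3, write $V=V(n;G,G')$, where $G'$ is the total derivative. This is a polynomial in $n$ and $w=(y_1,\dots,y_\ell)$ for some $\ell\ge3$.

*Construction.* For integers $m>\ell$ and $N\ge1$, to be fixed shortly, put
$$v=(y_m,y_{m+1},y_{m+2}),\qquad\lambda=(1+y_1^2)^N,\qquad\mu=\lambda+|w|^2 .$$
Define
$$\psi=\lambda^2\sqrt p\,\delta y_m,\qquad\mathcal E=\psi'^2+\lambda^2\psi^2,\qquad\mathcal R=\psi''+\lambda^2\psi,$$
$$p\mathcal A=200\{\mathcal R^2+(V+N^2z_2^2)\,\mathcal E\}-\mathcal E .$$
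The term $\mathcal R^2$ favors perturbations that oscillate with frequency $\lambda$. Their amplitude $\sqrt{\mathcal E}$ will play the role of $\chi$ in (5).

To verify the hypotheses of Lemma 5.2, use
$$y_j'=y_{j+1}-y_1y_j,\qquad(\delta y_j)'=\delta y_{j+1}-y_1\delta y_j-y_j\delta y_1 .$$
These identities give
$$\bigl(\delta y_m,(\delta y_m)',(\delta y_m)''\bigr)^{\mathsf T}=M_0(\delta v+T\delta w).$$
Here $M_0$ is unit lower triangular and $T$ is linear in $v$. The coefficients of both are polynomials in $y_1,y_2$ that do not depend on $m$ or $N$. The factors $(\lambda^2\sqrt p)^{(j)}/\sqrt p$, $j\le2$, are polynomials in $y_1,y_2,y_3$. Thus $\mathcal A$ has the form (9).

Every derivative of $\lambda$ with respect to $y_1$ is bounded by a constant, depending on $N$, times $\lambda$. So the coefficients of $B_w$ and their first two derivatives are bounded by $\beta(n)\lambda^8(1+|w|^2)^{c'}$. The polynomial $\beta$ may depend on $N$, but $c'$ depends on neither $m$ nor $N$. Since $\lambda$ is convex, $\mu$ has the required properties. Lemma 5.2 therefore applies, with an exponent $\kappa$ that is independent of $m$ and $N$. We now fix
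$$m=\ell+\kappa,\qquad N=2(m+2).$$

*The case $n\notin A$.* The function $\chi=\sqrt{\mathcal E}$ is locally Lipschitz, and
$$\chi\chi'=\psi'\mathcal R+(\lambda'/\lambda)\,\lambda^2\psi^2,\qquad|\lambda'/\lambda|\le N|z_2| .$$
Hence $\chi'^2\le2\mathcal R^2+2N^2z_2^2\mathcal E$ almost everywhere. Inequality (5), applied to the curve $G[p]$, gives $\int p\mathcal A\ge0$. By (10),
$$Q_p(\eta)\ge\int p\,\{(\eta/p)'\}^2 .$$
Lemma 2.3(a) shows that $s$ is strictly proper.

*The case $n\in A$.* Let $I$ contain the support of $\chi_0$, let $g$ be the curve of Lemma 5.1(a), and take $p=p_X$ from Lemma 5.3. Then $V$, $z_2$ and $\lambda'/\lambda$ tend to zero uniformly on $I$.

Put $\Lambda=X^{2N}$. Write $b=O_*(M)$ if $b^{(j)}=O(MX^j)$ uniformly on $I$ for each $j\ge0$. Such bounds multiply under products, and
$$y_j=O_*(X^j),\qquad\lambda^{\pm1}=O_*(\Lambda^{\pm1}).$$
Let $\vartheta$ be a primitive of $\lambda$. Define the test function $\eta=ph$ by
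$$h=p^{-1/2}\operatorname{Re}(b_0e^{i\vartheta}),\qquad b_0=\chi_0\,\lambda^{-3}(i\lambda)^{-m}.$$
Then $\sqrt p\,h^{(j)}=\operatorname{Re}(b_je^{i\vartheta})$, where $b_{j+1}=i\lambda b_j+b_j'-\frac12y_1b_j$. By induction,
$$b_j=\chi_0\,\lambda^{-3}(i\lambda)^{j-m}+O_*(X\Lambda^{j-m-4}). \tag{11}$$
Leibniz's rule gives $\delta y_j=\sum_{k=1}^j\binom jk y_{j-k}h^{(k)}$. So $\sqrt p\,\delta y_j=\operatorname{Re}(\tilde b_je^{i\vartheta})$, where $\tilde b_j$ also satisfies (11). In particular,
$$p|\delta v|^2=O(\Lambda^{-2}),\qquad p|\delta w|^2=O(\Lambda^{-2\kappa-6}).$$
By the choice of $N$, we have $U=O(\Lambda)$, $\mu=O(\Lambda)$ and $|v|^2=O(\Lambda^{1/2})$. The right side of (10), multiplied by $p$, therefore tends to zero uniformly on $I$. Hence
$$Q_p(\eta)=2\int p\mathcal A+o(1).$$

Finally, $\psi=\operatorname{Re}(be^{i\vartheta})$ with $b=\chi_0/\lambda+O_*(X\Lambda^{-2})$. Since $X^2/\Lambda\to0$ and $\lambda'/\lambda\to0$, we have, uniformly on $I$,
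$$\mathcal E=\chi_0^2+o(1),\qquad\mathcal R=\operatorname{Re}\{(b''+2i\lambda b'+i\lambda'b)e^{i\vartheta}\}=-2\chi_0'\sin\vartheta+o(1).$$
By (8),
$$\limsup_{X\to\infty}Q_p(\eta)\le2\int(800\chi_0'^2-\chi_0^2)<0 .$$
By Lemma 2.3(b), $s$ is not proper. This completes the proof of Theorem 3.4. ∎

## 6. Remaining proof and examples

### 6.1. Proof of Corollary 3.5

Fix a recursively enumerable set $A$ that is not recursive, and take the two families of Theorem 3.4. Their orders, dimensions and degrees do not depend on $n$.

The family on the line also acts in any dimension, through derivatives in $x_1$. If it is proper on the line, integration over parallel lines shows that it remains proper. If it is not, product densities show that it remains improper.

In each setting, then, $s(n;\cdot)$ is computable from $n$ and is proper exactly when $n\notin A$. The complement of $A$ is not recursively enumerable, which gives (a) and (b). If the cone in (c) were semialgebraic, the real $n$ for which $s(n;\cdot)$ is proper would form a finite union of points and intervals. Then $A$ would be finite or cofinite, a contradiction. ∎

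### 6.2. Examples

**Example 6.1.** The concave kernel $K=-|\nabla\ln p|^4$ yields a local proper score that is invariant but not additive. The kernel $K=-\sum_i(\partial_i\ln p)^4$ yields one that is additive and respects translations and dilations, but not rotations. The squared distance from $x$ to the mean of $q$ is proper, additive and invariant, but not local.

**Example 6.2 (Scores based on observed information).** Let $u$ be convex, nondecreasing and sufficiently differentiable. Put $M=-\nabla^2\ln p$ and $\Psi(M)=\operatorname{tr}u(M)$, and assume that $\Psi$ and its derivatives grow at most polynomially. The proof of Lemma 2.3 applies to $K=-\Psi(M)$. It gives the score of order four
$$s=-\operatorname{tr}u(M)+\frac1p\sum_{i,j}\partial_i\partial_j\bigl\{p\,u'(M)_{ij}\bigr\}. \tag{12}$$
Differentiating twice along $p(1+th)$ yields
$$Q_p(ph)=\int p\,\bigl\{\Psi''(M)(\nabla^2h,\nabla^2h)+2(\nabla h)^{\mathsf T}u'(M)\nabla h\bigr\}.$$
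The trace function $\Psi$ is convex and $u'(M)$ is positive semidefinite, so (12) is proper. It is unchanged by isometries. It is additive because $M$ is diagonal for a product density.

The choice $u(t)=t$ gives the Hyvärinen score. The choice $u(t)=t+\sqrt{1+t^2}$ gives a smooth score that meets every requirement of Theorem 3.2 except invariance under dilations. The choice $u(t)=\max(t,0)^j$ gives an additive score that is invariant under all similarities. Its scoring function has any prescribed finite number of continuous derivatives when $j$ is large. Thus smoothness in Theorem 3.2 cannot be replaced by any finite degree of differentiability.

## 7. Discussion

Theorem 3.2 gives score matching a foundation comparable to the one that Bernardo's theorem gives to maximum likelihood. Among smooth, additive and invariant local proper scores, the Hyvärinen score is the only nontrivial one that avoids the normalizing constant. Any other choice gives up one of these properties. For example, the robust log cosh score of Ehm and Gneiting (2012) depends on a unit of length. Theorem 3.4 shows that some restriction is also necessary if a characterization at all orders is to be effective.

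Several questions remain. The order $k_0$ and the dimension $d_0$ that come out of our construction are large, and we have not tried to reduce them. We do not know whether propriety of polynomial scores of order four is decidable on the line or in the plane.

Example 6.2 suggests a classification without dilations. Is every real-analytic, additive local proper score that is invariant under isometries equivalent to the sum of a nonnegative multiple of the logarithmic score and a score of the form (12)? The statistical behavior of these scores, which weight directions by the local curvature of the log density, also deserves study.
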